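\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}

\title[Nearest neighbor bounds]{Nearest neighbor bounds for reflection positive correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a continuous, Euclidean invariant and reflection positive family of correlation functions on $\R^d$, $d\geq2$, we bound each $n$-point function by a product of $n$ factors, each involving one field and one length scale. In a scale covariant theory this gives
$|\la a_1(x_1)\cdots a_n(x_n)\ra|\leq C\prod_i r_i^{-\Delta_i}$,
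where $r_i$ is the distance from $x_i$ to its nearest neighbor. Hence all Euclidean correlation functions of a unitary conformal field theory are tempered. This is the Osterwalder--Schrader axiom that was missing for $n>4$ after the work of Kravchuk, Qiao and Rychkov. We also prove, for every unitary conformal theory with discrete spectrum, the bounds on simultaneous operator product expansions conjectured by Abdesselam. Without scale invariance, we show that they follow from a single-scale bound and a four-point estimate. The fields may have any integer spin. No probability measure, stress tensor or energy bound is assumed.
\end{abstract}

\maketitle

\section{Introduction}

We study the size of a Euclidean correlation function $\la a_1(x_1)\cdots a_n(x_n)\ra$ when its arguments approach one another. If all mutual distances shrink at the same rate, the singularity is prescribed by the scaling dimensions $\Delta_i$ of the fields $a_i$. In general, however, the points form nested clusters at unrelated scales, and scaling alone says nothing. One needs a bound that is uniform in all these scales as soon as one integrates over the points.

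The question arises in two places. The first is the relation between the axioms of Euclidean conformal field theory (CFT) and those of Osterwalder and Schrader \cite{os1,os2}. The former concern functions of distinct points, whereas the latter require tempered distributions. Kravchuk, Qiao and Rychkov \cite{kqr} derived the Osterwalder--Schrader axioms from the CFT axioms for $n\leq4$. For $n>4$ they derived reflection positivity and clustering from a stronger form of the operator product expansion (OPE) \cite[Appendix B]{kqr}. To our knowledge, the remaining axiom, a power-law bound near coincident points, has been open for $n>4$.

The second is Abdesselam's construction of products of random distributions \cite{abd}. Its main hypotheses are the {\it basic} and {\it enhanced factorized nearest neighbor bounds}. In a scale covariant theory the basic bound is, up to an arbitrarily small loss in the exponents,
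\begin{equation}\label{intro}
|\la a_1(x_1)\cdots a_n(x_n)\ra|\,\leq\,C\prod_{i=1}^n r_i^{-\Delta_i},
\qquad r_i:=\min_{j\neq i}|x_i-x_j|.
\end{equation}
The enhanced bound is its analogue for a product of several OPE remainders. Abdesselam verified both for the fractional free field, and conjectured that they hold universally in quantum field theories with a gapped spectrum of dimensions.

Earlier bounds of this kind use additional structure. For the Coulomb gas, (\ref{intro}) is a form of Onsager's inequality \cite{onsager}. For Ising spins it follows from Newman's Gaussian inequality \cite{newman}. In two dimensions, Adamo, Moriwaki and Tanimoto \cite{amt} obtain the Osterwalder--Schrader axioms for unitary full vertex operator algebras under hypotheses that include polynomial energy bounds, and \cite{voa} contains factorized bounds for collinear insertions in a unitary vertex operator algebra. OPE remainders are estimated under a phase space condition in Bostelmann \cite{bostelmann}, and in perturbation theory in Hollands and Kopper \cite{hk}.

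{\bf Contribution.} We show that reflection positivity and Euclidean invariance already reduce the problem with many scales to the problem with one.

$\bullet$ We prove a factorization inequality (Theorem \ref{factor}) for arbitrary observables placed in small balls. It uses no scale invariance, and so applies to the Schwinger functions of every bosonic Wightman theory.

$\bullet$ We deduce (\ref{intro}), with no loss in the exponents, for every scale covariant reflection positive theory (Theorem \ref{basic}). This gives the missing Osterwalder--Schrader axiom for all $n$ and all $d\geq2$ (Corollary \ref{os}). Without scale covariance, the basic bound turns out to be {\it equivalent} to its single-scale case.

$\bullet$ We prove the enhanced bound, for any number of remainders, from the single-scale bound and one reflection symmetric four-point estimate (Theorem \ref{enhanced}). Both hypotheses hold in every unitary CFT with discrete spectrum, so Abdesselam's conjecture is true for all such theories (Corollary \ref{cft}).

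Our results are Euclidean. We do not control the growth of $C$ with $n$, and we do not settle the temperedness of the {\it Lorentzian} $n$-point functions. For a scalar field we show that it would follow from the growth of one numerical sequence (Proposition \ref{growth}).

The proofs use the chessboard estimate \cite{fils}, a form of the method of multiple reflections \cite{gj}, for a dihedral group; see Conlon and Lee \cite{cl} for such inequalities over finite reflection groups. It is a Euclidean counterpart of the noncommutative H\"older inequality \cite{am}. Applied directly, it needs a number of mirrors that diverges with the ratio of the scales, and so it calls for correlation functions of unbounded order. The new step is Lemma \ref{packing}. By rotating the mirrors, we push distant copies of an observable together without changing their number.

Section 2 fixes the setting and proves that lemma. Section 3 contains the factorization inequality and the basic bound. Section 4 treats operator product expansions and the growth in $n$. The chessboard estimate is proved in the Appendix.

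\section{Setting and preliminaries}

\subsection{Notation and definitions}
Throughout, $d\geq2$ is fixed, $B(x,\rho)$ is a closed ball of $\R^d$, and $E(d)$ is the group of all isometries. For distinct points $x_1,\ldots,x_n$, $n\geq2$, we define $r_i$ as in (\ref{intro}) and put $\delta_i:=\min(r_i,1)$. Constants $C$ may change from line to line. They never depend on positions or length scales.

\subsection*{Fields and observables}
The space of fields is $V=\bigoplus_{\Delta\geq0}V_\Delta$, where each $V_\Delta$ is a finite-dimensional complex vector space with a norm $|\cdot|$. The group $O(d)$ acts continuously on each $V_\Delta$, linearly if the orientation is preserved and antilinearly otherwise. Thus a reflection includes Hermitian conjugation, and parity invariance is not assumed.

A {\it monomial} is a commutative formal product $a_1(x_1)\cdots a_n(x_n)$, with distinct $x_i\in\R^d$, which is multilinear in the $a_i\in V$. The empty product is $1$. An {\it observable} is a finite linear combination of monomials, and it is {\it supported} in a set if all its points lie in that set. Observables with disjoint supports can be multiplied. An isometry $g$ with linear part $g_0$ acts on observables, linearly or antilinearly, by replacing each $a(x)$ with $(g_0a)(gx)$.

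\begin{defn}
A {\it reflection positive system} is a linear functional $\la\cdot\ra$ on observables, with $\la1\ra=1$, such that:
\begin{itemize}
\item[(A1)] $\la a_1(x_1)\cdots a_n(x_n)\ra$ is continuous on the set of distinct points;
\item[(A2)] $\la gF\ra=\la F\ra$ if $g\in E(d)$ preserves the orientation, and $\la gF\ra=\overline{\la F\ra}$ otherwise;
\item[(A3)] $\la\theta F\cdot F\ra\geq0$ if $\theta$ is the reflection in a hyperplane and $F$ is supported strictly on one side of it.
\end{itemize}
\end{defn}

We fix such a system from now on. If $F$ and $G$ are supported strictly on opposite sides of the mirror of $\theta$, the Cauchy--Schwarz inequality reads
\begin{equation}\label{cs}
|\la FG\ra|^2\,\leq\,\la\theta F\cdot F\ra\,\la\theta G\cdot G\ra.
\end{equation}

\subsection*{Scaling dimensions}
The system is {\it scale covariant} if, for $a_i\in V_{\Delta_i}$ and $\lambda>0$,
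\[\la a_1(\lambda x_1)\cdots a_n(\lambda x_n)\ra
=\lambda^{-\sum_i\Delta_i}\la a_1(x_1)\cdots a_n(x_n)\ra.\]
The following weaker condition allows masses and logarithmic corrections.
\begin{itemize}
\item[(S)] For all $\Delta$, $p$, $a_1,\ldots,a_p\in V_\Delta$ and $\eps>0$,
\[|\la a_1(\lambda x_1)\cdots a_p(\lambda x_p)\ra|\leq C\lambda^{-p\Delta-\eps},\qquad 0<\lambda\leq1,\]
uniformly on compact sets of configurations of distinct points.
\end{itemize}

\subsection*{Size of an observable at one scale}
Let $F$ be supported in $B(x,\rho/4)$, and let $q\geq1$ be an integer. Put
\begin{equation}\label{gauge}
N_{q,\rho}(F):=\sup\,|\la g_1F\cdots g_pF\ra|^{1/p},
\end{equation}
where the supremum is over $1\leq p\leq q$ and $g_1,\ldots,g_p\in E(d)$ such that
\[\rho\leq|g_ix-g_jx|\leq q\rho\qquad(i\neq j).\]
The center $x$ will always be clear from the context. By (A1), (A2) and compactness, $N_{q,\rho}(F)$ is finite. It is nondecreasing in $q$, and $N_{q,\rho}(gF)=N_{q,\rho}(F)$ for $g\in E(d)$. We do not claim that it is subadditive.

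Expanding rotated fields in a basis of $V_\Delta$, one sees that (S) implies
\begin{equation}\label{onefield}
N_{q,\rho}(a(x))\leq C\,|a|\,\rho^{-\Delta-\eps},\qquad a\in V_\Delta,\quad 0<\rho\leq1.
\end{equation}
In a scale covariant system this holds with $\eps=0$ and for all $\rho>0$.

\subsection*{Wedges}
An {\it axis} is an affine subspace $L$ of codimension two. Let $\omega$ be the polar angle around $L$. A {\it sector} of angle $\psi$ is an open set $\{s<\omega<s+\psi\}$.

Let $p\geq2$ be a power of two. The half-hyperplanes $\{\omega=\omega_0+2\pi j/p\}$, called {\it walls}, cut $\R^d$ into $p$ sectors, called {\it wedges}. The reflections in the walls generate a dihedral group $\Gamma$ of order $p$, which permutes the wedges simply transitively. For $F$ supported in one wedge, let
\[Z(F):=\Big\la\prod_{g\in\Gamma}gF\Big\ra.\]
This is nonnegative by (A3). The chessboard estimate (Lemma \ref{chess}) states that if $F_1,\ldots,F_n$ are supported in distinct wedges, then
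\begin{equation}\label{cb}
|\la F_1\cdots F_n\ra|\,\leq\,\prod_{i=1}^nZ(F_i)^{1/p}.
\end{equation}

\subsection{A packing lemma}
The $p$ copies of $F$ in $Z(F)$ may be very far apart compared with the size of $F$. The next result removes the empty space between them.

\begin{lem}\label{packing}
Let $F$ be supported in a sector $\Sigma$ of angle $\psi$ which is contained in one of the $p$ wedges. There are isometries $h_1,\ldots,h_p$, fixing $L$ pointwise and mapping $\Sigma$ onto $p$ consecutive adjacent sectors, such that
\[Z(F)\,\leq\,\la h_1F\cdots h_pF\ra.\]
\end{lem}

\begin{proof}
Let $\tau:=2\pi/p$, and take the walls at the multiples of $\tau$, with $\Sigma\subset\{0<\omega<\tau\}$. For $0\leq s\leq\tau-\psi$, let $F_s$ be the image of $F$ under the rotation about $L$ that takes $\Sigma$ to $\{s<\omega<s+\psi\}$. Put $f(s):=Z(F_s)$. We claim that
\begin{equation}\label{convex}
f(s)^2\leq f(s-t)\,f(s+t)\qquad\mbox{if }0\leq s-t\leq s+t\leq\tau-\psi.
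\end{equation}

The factors of $Z(F_s)$ are $p/2$ rotated copies of $F$, in the angular intervals $2j\tau+(s,s+\psi)$, and $p/2$ reflected copies, in the intervals $2j\tau+(-s-\psi,-s)$. Keep them in place and rotate all the walls by $t$. Each new wedge still contains exactly one copy. A copy of the first kind starts at angle $s-t$ after the wall $2j\tau+t$. The mirror image in that wall of a copy of the second kind is a rotated copy of $F$, starting at angle $s+t$ after the wall. So (\ref{cb}) for the new walls, together with (A2), gives (\ref{convex}).

The function $f$ is continuous and nonnegative. By (\ref{convex}), its smallest maximizer cannot be an interior point. Hence $Z(F)\leq Z(F')$, where $F'$ is a rotated copy of $F$ whose sector is adjacent to a wall. Let $\theta$ be the reflection in that wall, and let
\[P:=\theta F'\cdot F'.\]
Then $\theta P=P$, and $P$ is supported in a sector of angle $2\psi$. If $p=2$ then $Z(F')=\la P\ra$, and we are done.

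Let $p\geq4$, and let $\Gamma_0\subset\Gamma$ be the subgroup of rotations. Since $\Gamma=\Gamma_0\cup\Gamma_0\theta$, we have $Z(F')=\la\prod_{g\in\Gamma_0}gP\ra$. Erase the wall just considered and its images under $\Gamma_0$. This leaves $p/2$ wedges of angle $2\tau$, with group $\Gamma'\subset\Gamma$, and $P$ lies in one of them. Two elements of $\Gamma$ that send this wedge to the same place are equal or differ by a right factor $\theta$, so they have the same effect on $P$. Therefore
\[Z(F')=\Big\la\prod_{g\in\Gamma'}gP\Big\ra.\]
The lemma follows by induction on $p$, applied to $P$.
\end{proof}

\section{The nearest neighbor bound}

We begin with observables whose mutual distances are comparable. Their sizes $\rho_i$ may be arbitrarily small, and unrelated to each other.

\begin{lem}\label{onescale}
For all $m\geq1$ and $K\geq1$ there is an integer $Q=Q(m,K)$ with the following property. Let $n\leq m$ and $\ell\leq|y_i-y_j|\leq K\ell$ for $1\leq i<j\leq n$. If $0<\rho_i\leq\ell/Q$ and $F_i$ is supported in $B(y_i,\rho_i/4)$, then
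\[|\la F_1\cdots F_n\ra|\,\leq\,\prod_{i=1}^nN_{Q,\rho_i}(F_i).\]
\end{lem}

\begin{proof}
Measure lengths in units of $\ell$, and take $y_1=0$. For a unit vector $u$, the set of unit vectors $e$ with $|e\cdot u|<c$ has normalized measure at most $C_d\,c$, where $C_d\geq1$. So with $c:=1/(C_dm^2)$ there is a unit vector $e$ such that $|e\cdot(y_i-y_j)|\geq c$ for all $i\neq j$. Choose a unit vector $e'\perp e$, and set
\[R:=16K^2/c,\qquad L:=\{x:\ e\cdot x=0,\ e'\cdot x=-R\}.\]
Let $(R_i,\omega_i)$ be the polar coordinates of $y_i$ around $L$. Then $R_i\geq1$ and
\[\omega_i=\arctan\frac{e\cdot y_i}{R+e'\cdot y_i},\qquad
|R\omega_i-e\cdot y_i|\leq\frac{4K^2}{R}=\frac c4.\]
Thus $|\omega_i-\omega_j|\geq c/(2R)$ for $i\neq j$.

Let $p$ be the least power of two with $2\pi/p<c/(2R)$, and put $Q:=2mp$. Modulo $2\pi/p$, the $\omega_i$ leave a gap of length at least $2\pi/(mp)$. So we can place the $p$ walls at angular distance at least $\pi/(mp)$ from every $\omega_i$. The $y_i$ then lie in distinct wedges.

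Let $\Sigma_i$ be the sector $\{|\omega-\omega_i|<\rho_i/R_i\}$. It contains $B(y_i,\rho_i/4)$, and it lies in the wedge of $y_i$ because $\rho_i/R_i\leq1/Q$. By (\ref{cb}) it is enough to show that $Z(F_i)^{1/p}\leq N_{Q,\rho_i}(F_i)$.

Apply Lemma \ref{packing} to $F_i$ and $\Sigma_i$. The points $h_1y_i,\ldots,h_py_i$ lie on a circle of radius $R_i$, with angular spacing $2\rho_i/R_i$, and they span an angle at most $2p/Q\leq\pi$. Their mutual distances are therefore between $4\rho_i/\pi$ and $2p\rho_i$. Hence $h_1,\ldots,h_p$ are admissible in (\ref{gauge}).
\end{proof}

Next we remove the restriction on the distances.

\begin{thm}\label{factor}
For every $n\geq2$ there is an integer $q=q(n)$, depending only on $n$ and $d$, with the following property. Let $x_1,\ldots,x_n$ be distinct, let $0<\rho_i\leq r_i/q$, and let $F_i$ be supported in $B(x_i,\rho_i/4)$. Then
\begin{equation}\label{fact}
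|\la F_1\cdots F_n\ra|\,\leq\,\prod_{i=1}^nN_{q,\rho_i}(F_i).
\end{equation}
\end{thm}

\begin{proof}
If the statement holds for some $q$, it holds for every larger one. For $n=2$ it is Lemma \ref{onescale}. Let $n\geq3$, and suppose that $q'$ works for $2,\ldots,n-1$ points. Define
\[A:=16q',\qquad Q:=Q(nq',A^n),\qquad q:=A^nQ.\]

Let $\ell$ be the least of the mutual distances, say $\ell=|x_1-x_2|$. One of the $n$ shells
\[A^j\ell<|x-x_1|\leq A^{j+1}\ell,\qquad j=0,\ldots,n-1,\]
contains none of the points. For such a $j$, let $s:=A^j\ell$ and $I:=\{i:|x_i-x_1|\leq s\}$. Then $1,2\in I$. For $i\in I$ we have $r_i\leq s$, and so
\begin{equation}\label{small}
\rho_i\leq s/q\leq\ell/Q.
\end{equation}
If $I=\{1,\ldots,n\}$, all distances are between $\ell$ and $A^n\ell$, and Lemma \ref{onescale} gives (\ref{fact}).

Otherwise, regard $G:=\prod_{i\in I}F_i$ as a single observable, with center $x_1$ and $\rho:=8s$. It is supported in $B(x_1,\rho/4)$. In the configuration formed by $x_1$ and the $x_i$, $i\notin I$, the nearest neighbor of $x_1$ is at distance more than $As\geq q'\rho$. The other nearest neighbor distances have not decreased. By the induction hypothesis,
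\begin{equation}\label{step}
|\la F_1\cdots F_n\ra|\leq N_{q',\rho}(G)\prod_{i\notin I}N_{q',\rho_i}(F_i).
\end{equation}

Let $g_1,\ldots,g_p$ be admissible for $N_{q',\rho}(G)$. There are at most $nq'$ points $g_kx_i$ with $k\leq p$ and $i\in I$. Their mutual distances are at least $\ell$ and at most $(8q'+2)s\leq A^n\ell$. In view of (\ref{small}), Lemma \ref{onescale} applies to the observables $g_kF_i$ and gives
\[|\la g_1G\cdots g_pG\ra|\leq\prod_{i\in I}N_{Q,\rho_i}(F_i)^p.\]
Hence $N_{q',\rho}(G)\leq\prod_{i\in I}N_{Q,\rho_i}(F_i)$. Inserting this in (\ref{step}) proves (\ref{fact}).
\end{proof}

\begin{thm}\label{basic}
Let $n\geq2$ and $a_i\in V_{\Delta_i}$, $i=1,\ldots,n$.

{\rm (a)} If the system is scale covariant, there is $C$ such that for all distinct points
\begin{equation}\label{nn}
|\la a_1(x_1)\cdots a_n(x_n)\ra|\,\leq\,C\prod_{i=1}^nr_i^{-\Delta_i}.
\end{equation}

{\rm (b)} If {\rm (S)} holds, then for every $\eps>0$ there is $C$ such that for all distinct points
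\begin{equation}\label{nne}
|\la a_1(x_1)\cdots a_n(x_n)\ra|\,\leq\,C\prod_{i=1}^n\delta_i^{-\Delta_i-\eps}.
\end{equation}
Conversely, the bounds {\rm (\ref{nne})} imply {\rm (S)}.
\end{thm}

\begin{proof}
Apply Theorem \ref{factor} to $F_i=a_i(x_i)$, with $\rho_i=r_i/q$ in (a) and $\rho_i=\delta_i/q$ in (b), and use (\ref{onefield}). For the converse, evaluate (\ref{nne}) at the points $\lambda x_i$; one-point functions are constant.
\end{proof}

The exponents in (\ref{nn}) cannot be improved in general, since they are attained by a generalized free field at well separated pairs of points. Also, $\delta_i^{-1}\leq(1+r_i)/r_i$, so (\ref{nne}) implies the basic bound of \cite{abd}, which allows polynomial factors in the positions.

\subsection*{The Osterwalder--Schrader axioms}
Let $\mathcal S_0(\R^{dn})$ be the space of Schwartz functions that vanish with all their derivatives whenever two arguments coincide. Let
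\[|f|_m:=\sup_{x,\,|\nu|\leq m}(1+|x|^2)^{m/2}|\partial^\nu f(x)|.\]
The axioms of \cite{os1} are temperedness on $\mathcal S_0$ (E0), covariance (E1), positivity (E2), symmetry (E3) and clustering (E4).

\begin{cor}\label{os}
Assume {\rm (S)}, which holds in particular if the system is scale covariant. For $a_i\in V_{\Delta_i}$ and $f\in\mathcal S_0(\R^{dn})$,
\[\int|f(x)|\,|\la a_1(x_1)\cdots a_n(x_n)\ra|\,dx\leq C\,|f|_m,\qquad
m:=dn+1+\Big\lceil\sum_i\Delta_i\Big\rceil.\]
The resulting distributions satisfy {\rm (E0)--(E3)}. They satisfy {\rm (E4)} if the correlation functions cluster pointwise.
\end{cor}

\begin{proof}
The case $n=1$ is trivial. Let $\delta:=\min_i\delta_i$ and $k:=\lceil\sum_i\Delta_i\rceil+1$. By (\ref{nne}), the correlation function is at most $C\delta^{-k}$ in modulus. On the other hand,
\[|f(x)|\leq C\delta^k(1+|x|)^{-dn-1}|f|_m.\]
This is clear if $\delta=1$, and otherwise it is Taylor's formula at a nearest coincident configuration. The stated bound, and so (E0), follows.

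Axioms (E1) and (E3) hold pointwise. For test functions with compact support at distinct points of the open half-space, (E2) follows from (A3) by Riemann sums. The general case follows by dominated convergence. Finally, the test functions in (E4) are time-ordered, and vanish to infinite order when a time or a time difference vanishes. Distances are at least time differences, so (\ref{nne}) gives an integrable majorant independent of the spatial translation. Hence pointwise clustering implies (E4).
\end{proof}

\section{Operator product expansions and conformal theories}

We now replace some of the fields by OPE remainders. In this section, except in \S\ref{sec-growth}, the spectrum is {\it discrete}: $\bigoplus_{\Delta\leq\Lambda}V_\Delta$ is finite-dimensional for every $\Lambda$. We also assume that $V_0$ contains a unit field $\one$, which can be omitted in any correlation function.

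Let $a\in V_\alpha$ and $b\in V_\beta$. Given functions $c_\Delta:\R^d\setminus\{0\}\to V_\Delta$, the {\it remainder} of order $\Lambda\geq0$ is the observable
\[R_\Lambda(y,x):=a(y)b(x)-\sum_{\Delta<\Lambda}\big(c_\Delta(z)\big)(x),\qquad z:=y-x.\]
We use the following form of the OPE.
\begin{itemize}
\item[(O)] For all such $a,b$ there are functions $c_\Delta$ with the following properties. For every $\Delta$ and $\eps>0$ there are $C,k$ such that
\begin{equation}\label{coef}
|c_\Delta(z)|\leq C|z|^{\Delta-\alpha-\beta-\eps}(1+|z|)^k.
\end{equation}
For every $M$ there are arbitrarily large $\Lambda$ such that, for all $\eps>0$,
\begin{equation}\label{four}
\la\theta R_\Lambda(y,x)\cdot R_\Lambda(y,x)\ra^{1/2}\leq C|z|^{-\alpha-\beta-\eps}\,(|z|/t)^M
\end{equation}
whenever the mirror of $\theta$ is at distance $t$ from $x$ and $2|z|\leq t\leq1$. If $b=\one$, then $c_\alpha=a$ and $c_\Delta=0$ for $\Delta<\alpha$.
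\end{itemize}
Condition (\ref{four}) says that the OPE is an asymptotic expansion on the vacuum vector. It involves at most four points, and it is itself a weak case of the bound that we are going to prove.

\subsection{The enhanced bound}

\begin{lem}\label{remainder}
Assume {\rm (S)} and {\rm (O)}. For every $q$ there is $\kappa\in(0,1/4)$ such that, for all $\Lambda\geq0$ and $\eps>0$,
\[N_{q,\rho}(R_\Lambda(y,x))\leq C|z|^{-\alpha-\beta-2\eps}\,(|z|/\rho)^\Lambda,
\qquad 0<|z|\leq\kappa\rho,\quad\rho\leq1.\]
\end{lem}

\begin{proof}
Put
\[Q:=Q(q,q),\quad \sigma:=\rho/Q,\quad \kappa:=1/(8Q^2),\quad w:=|z|^{-\alpha-\beta-2\eps}.\]
Choose $\Lambda'\geq\Lambda$ for which (\ref{four}) holds with $M=Q\Lambda$, and write
\[R_\Lambda=R_{\Lambda'}+\sum_{\Lambda\leq\Delta<\Lambda'}\big(c_\Delta(z)\big)(x).\]
Insert this in (\ref{gauge}), expand the product, and apply Lemma \ref{onescale} to each term, with $\ell=\rho$ and all radii equal to $\sigma$. We obtain
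\begin{equation}\label{split}
N_{q,\rho}(R_\Lambda)\leq N_{Q,\sigma}(R_{\Lambda'})
+\sum_{\Lambda\leq\Delta<\Lambda'}N_{Q,\sigma}\big((c_\Delta(z))(x)\big).
\end{equation}
By (\ref{onefield}) and (\ref{coef}), the term of index $\Delta$ is at most $Cw(|z|/\rho)^\Delta\leq Cw(|z|/\rho)^\Lambda$. There are finitely many such terms.

It remains to bound the first term. Let $g_1,\ldots,g_p$ be admissible for $N_{Q,\sigma}$. Put $u_j:=g_jx$ and $t:=\sigma/(4Q)$, so that $|z|\leq t/2$. Suppose first that $p\geq2$. Relabel so that $D:=|u_2-u_1|$ is the largest of the distances, and let $e:=(u_2-u_1)/D$. For $j\neq1$, the inequality $|u_j-u_2|\leq D$ gives
\[e\cdot(u_j-u_1)\geq\frac{|u_j-u_1|^2}{2D}\geq\frac{\sigma}{2Q}=2t.\]
So the hyperplane $e\cdot(u-u_1)=t$ separates $g_1R_{\Lambda'}$ from $G:=\prod_{j\geq2}g_jR_{\Lambda'}$, and is at distance at least $t/2$ from both supports. Let $\theta$ be the reflection in it.

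Expand $\theta G\cdot G$ into monomials. All mutual distances in them are at least $|z|$. By (\ref{nne}) and (\ref{coef}), each of the $2(p-1)$ copies of $R_{\Lambda'}$ contributes a factor at most $Cw$. Hence (\ref{cs}) and (\ref{four}) yield
\[|\la g_1R_{\Lambda'}\cdots g_pR_{\Lambda'}\ra|\leq Cw^p(|z|/\rho)^{Q\Lambda}.\]
For $p=1$ the same bound follows with $G=1$ and any $e$. Since $p\leq Q$, we get $N_{Q,\sigma}(R_{\Lambda'})\leq Cw(|z|/\rho)^\Lambda$.
\end{proof}

\begin{thm}\label{enhanced}
Assume {\rm (S)} and {\rm (O)}. Let $n\geq2$, $0\leq m\leq n$, and $b_i\in V_{\beta_i}$ for $i\leq n$. For $i\leq m$, let $a_i\in V_{\alpha_i}$ and let $R_i$ be the remainder of order $\Lambda_i$ for the pair $a_i,b_i$. For every $\eps>0$ there are $C,k$ such that
\begin{multline}\label{enh}
\Big|\Big\la\prod_{i\leq m}R_i(x_i+z_i,x_i)\prod_{i>m}b_i(x_i)\Big\ra\Big|\\
\leq C\prod_{i\leq m}\frac{(1+|z_i|)^k}{|z_i|^{\alpha_i+\beta_i+\eps}}
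\Big(\frac{|z_i|}{\delta_i}\Big)^{\Lambda_i}\prod_{i>m}\delta_i^{-\beta_i-\eps}
\end{multline}
whenever $x_1,\ldots,x_n$ are distinct and $0<|z_i|\leq r_i/3$. Here $r_i$ and $\delta_i$ are computed from the points $x_j$ only.
\end{thm}

\begin{proof}
Let $q$ work in Theorem \ref{factor} for up to $2n$ points, and let $\kappa$ be as in Lemma \ref{remainder}. Put $y_i:=x_i+z_i$ and $\rho_i:=\delta_i/(3q)$. Call an index $i\leq m$ {\it narrow} if $|z_i|\leq\kappa\rho_i$, and {\it wide} otherwise. Expand the wide remainders into their monomials, and leave the narrow ones intact.

For $i\neq j$, each of $x_i,y_i$ is at distance at least $|x_i-x_j|/3\geq r_i/3$ from each of $x_j,y_j$. So Theorem \ref{factor} applies to every term of the expansion, with the following observables and radii.

(i) A field $b_i(x_i)$ with $i>m$ has radius $\rho_i$. It is estimated by (\ref{onefield}).

(ii) A narrow remainder has center $x_i$ and radius $\rho_i$. It is estimated by Lemma \ref{remainder}.

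(iii) Each field coming from a wide remainder is a separate observable, with radius $\min(|z_i|,1)/q$. By (\ref{onefield}) and (\ref{coef}), each monomial of $R_i$ contributes at most $C|z_i|^{-\alpha_i-\beta_i-2\eps}(1+|z_i|)^k$, for some $k$. As $|z_i|/\delta_i\geq\kappa/(3q)$, the factor $(|z_i|/\delta_i)^{\Lambda_i}$ can be inserted at the cost of a constant.

Multiplying these estimates and renaming $\eps$ gives (\ref{enh}).
\end{proof}

Let us compare with the formulation in \cite{abd}. There the OPE keeps all fields of dimension at most some $\Delta$. By discreteness, its remainder is $R_{\Delta+2\gamma}$ for all small $\gamma>0$. For $\eps\leq\gamma$, the corresponding factor in (\ref{enh}) is at most
\[|z_i|^{\Delta+\gamma-\alpha_i-\beta_i}\,r_i^{-\Delta-\gamma-\eps}\]
times a polynomial in the positions. The increments $a(y)-a(x)$ that also occur in \cite{abd} are the case $b=\one$, $\Delta=\alpha$. Thus (\ref{enh}) implies the enhanced factorized nearest neighbor bound, with the constant $\eta$ of \cite{abd} equal to $1/3$.

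\subsection{Unitary conformal field theories}
We verify (O) using the standard properties of radial quantization; see e.g. \cite{prer,kqr}. By a {\it unitary CFT with discrete spectrum} we mean a scale covariant reflection positive system, with discrete spectrum and a unit field, that has the following two properties.

(R1) The inversion $\iota x=x/|x|^2$ acts as an antilinear multiplicative involution on observables supported away from $0$. It sends $a(x)$ to $(J(x)a)(\iota x)$, where $J(x)$ is continuous in $x$ and preserves each $\bigoplus_{\Delta\leq\Lambda}V_\Delta$.

(R2) Each observable $F$ in the open unit ball defines a vector $[F]$ in the Hilbert sum of the spaces $V_\Delta$. This vector is linear in $F$ and continuous in the points, and $[a(0)]=a$. The dilation $a(x)\mapsto\lambda^\alpha a(\lambda x)$, $a\in V_\alpha$, $\lambda\leq1$, acts on these vectors as multiplication by $\lambda^\Delta$ on $V_\Delta$. Finally, $\la GF\ra=([\iota G],[F])$ if $G$ is supported outside the closed unit ball.

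\begin{cor}\label{cft}
Every unitary CFT with discrete spectrum satisfies {\rm (S)} and {\rm (O)}. Moreover, with the notation of Theorem \ref{enhanced},
\[\Big|\Big\la\prod_{i\leq m}R_i(x_i+z_i,x_i)\prod_{i>m}b_i(x_i)\Big\ra\Big|
\leq C\prod_{i\leq m}|z_i|^{\Lambda_i-\alpha_i-\beta_i}\,r_i^{-\Lambda_i}\prod_{i>m}r_i^{-\beta_i}.\]
\end{cor}

\begin{proof}
Let $c_\Delta(z)$ be the component of $[a(z)b(0)]$ in $V_\Delta$. By (R2) it is homogeneous of degree $\Delta-\alpha-\beta$, and we extend it by homogeneity to all $z\neq0$. The vectors $[a(z)b(0)]$ are bounded on the sphere $|z|=1/2$. Hence (\ref{coef}) holds with $\eps=k=0$, and by orthogonality
\[\|[R_\Lambda(z,0)]\|\leq C|z|^{\Lambda-\alpha-\beta},\qquad|z|\leq1/2.\]
The requirement for $b=\one$ follows from $[a(z)]\to a$ as $z\to0$.

To prove (\ref{four}) we may take $x=0$ and, by scaling, $t=1$. Then $G:=\theta R_\Lambda(z,0)$ is supported in $3/2\leq|u|\leq5/2$. On this set $J$ is bounded on the fields that occur, and $\iota$ changes distances by bounded factors. So (\ref{nn}) gives
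\[\|[\iota G]\|^2=\la G\cdot\iota G\ra\leq C|z|^{-2\alpha-2\beta}.\]
It follows that $\la\theta R_\Lambda\cdot R_\Lambda\ra\leq C|z|^{\Lambda-2\alpha-2\beta}$. This is (\ref{four}) with $\eps=0$ for every $M\leq\Lambda/2$.

All the estimates used for (\ref{enh}) now hold with $\eps=0$. This proves the stated bound for configurations of diameter at most one. Both sides are homogeneous of the same degree, so it holds in general.
\end{proof}

\subsection{Growth of the constants}\label{sec-growth}
The reconstruction theorem of \cite{os2} requires the {\it linear growth condition}: the $n$-point distribution must be bounded by $\sigma_n|f|_{sn}$, with $s$ fixed and $\sigma_n\leq C(n!)^C$. For a given field, Corollary \ref{os} provides the order $sn$. The growth of $\sigma_n$ cannot follow from (A1)--(A3) and scale covariance alone. Indeed, these properties are preserved when a generalized free field is multiplied by an independent real random variable with finite but rapidly growing moments, although clustering is then lost.

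It is enough, however, to control one configuration for each $n$. Let $\phi\in V_\Delta$ be a Hermitian scalar, that is, a vector fixed by $O(d)$. Let $\zeta_M$ be the $M$-point function of $\phi$ at the vertices of a regular $M$-gon of circumradius one.

\begin{prop}\label{growth}
Let the system be scale covariant. If $\zeta_M\leq M^{BM}$ for some $B>0$ and all powers of two $M\geq2$, then the correlation functions of $\phi$ satisfy the linear growth condition.
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_n$ have least distance $\ell$ and diameter $K\ell$. The proof of Lemma \ref{onescale}, with $m=n$, puts them in distinct wedges of angle $\tau=2\pi/p$, where $p\leq Cn^4K^2$. They are at distance at least $\ell$ from the axis, and at angle at least $\tau/(2n)$ from the walls. Here and below $C$ is independent of $n$.

Let $j$ be the power of two with $n\leq j<2n$. By (\ref{convex}), applied with arbitrarily thin sectors, $Z(\phi(x_i))$ does not decrease when $x_i$ is rotated to the angle $\tau/(2j)$ from a suitable wall. Its $p$ images then lie on bisectors of the finer subdivision into $M:=jp$ wedges. Applying (\ref{cb}) to that subdivision gives $Z(\phi(x_i))^{1/p}\leq\ell^{-\Delta}\zeta_M^{1/M}$. Therefore
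\[|\la\phi(x_1)\cdots\phi(x_n)\ra|\leq(Cn^5K^2)^{Bn}\ell^{-n\Delta},\qquad K\leq2|x|/\ell.\]
Now use Taylor's formula as in Corollary \ref{os}, at order $\lceil(2B+\Delta)n\rceil$. This bounds the integral against $f\in\mathcal S_0$ by $(Cn)^{Cn}|f|_{sn}$, with $s$ depending only on $B$, $\Delta$ and $d$.
\end{proof}

We do not know whether the hypothesis on $\zeta_M$ holds in every clustering unitary CFT.

\section{Appendix}

For completeness we give the standard argument \cite{fils} in our setting.

\begin{lem}\label{chess}
Inequality {\rm (\ref{cb})} holds for observables supported in distinct wedges.
\end{lem}

\begin{proof}
Since $Z(1)=1$, we may put $1$ in each empty wedge and assume $n=p$. Number the wedges cyclically, let $g_j\in\Gamma$ map the first wedge to the $j$-th, and write $F_j=g_jH_j$. Fix $\eps>0$ and put $t_j:=Z(F_j)^{1/p}+\eps$. For a cyclic word $v=(v_1,\ldots,v_p)$ in the letters $1,\ldots,p$, let
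\[T(v):=\Big|\Big\la\prod_{j=1}^pg_jH_{v_j}\Big\ra\Big|\Big/\prod_{j=1}^pt_{v_j}.\]
A mirror of $\Gamma$ cuts $v$ into two halves. Let $v^+$ and $v^-$ be the words formed by one half and its mirror image. Together they contain each letter twice as often as $v$ does, so (\ref{cs}) gives $T(v)^2\leq T(v^+)T(v^-)$. Hence if $v$ maximizes $T$, so do $v^+$ and $v^-$.

If a maximizer has $k\leq p/2$ equal consecutive letters, reflection at the end of this run gives a maximizer with $2k$ equal consecutive letters. Starting from $k=1$, we find a constant word that is a maximizer. For the constant word $j$ one has $T=Z(F_j)/t_j^p\leq1$. Thus $T(1,\ldots,p)\leq1$, and letting $\eps\to0$ proves (\ref{cb}).
\end{proof}

\end{document}
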